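# The Price of Universality for Proper Loss Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A probability forecast is often issued before the loss that will judge it is known. We ask how close a single forecaster can come, for all proper losses at once, to the minimax regret of each loss. Over $T$ rounds, the smallest achievable ratio has order $\log\log T$ for binary outcomes, and order $\log T/\log\log T$ for every fixed alphabet of four or more symbols. For three symbols it is determined up to a factor $\log\log T$. The losses need not be smooth, convex, or bounded. The optimal forecasters sample from the posterior associated with the logarithmic loss, discounting old data when the alphabet is not binary, and do not need to know $T$. For estimation from independent samples, one estimator is minimax for every proper loss up to a factor independent of the sample size. The analysis rests on a finite-resolution version of the best constant in the inequality between a Bregman divergence and the Kullback–Leibler (KL) divergence.

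## I. Introduction

A published forecast has many users. A farmer, an airline, and an insurer read the same probability of rain and face different costs when it is wrong. Each could instead hire a forecaster who optimizes for those costs alone. How much do they lose by sharing?

Painsky and Wornell [1] approached this question through the logarithmic loss (log-loss). They proved that for binary outcomes, the divergence of every smooth, convex, proper loss is at most a constant times the KL divergence. A guarantee for the log-loss therefore transfers to all such losses. The transfer does not cover discontinuous losses such as the 0-1 loss, or losses such as the boosting loss that are more singular than the log-loss. It also does not compare the shared forecaster with the best specialized one.

In this paper we make that comparison for sequential prediction. Each proper loss has its own minimax regret. We call the smallest factor by which one forecaster can match all of these regrets the *price of universality*. For a fixed alphabet size $m$ and horizon $T\to\infty$, we show that its order is

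$$
\log\log T\quad (m=2),\qquad\qquad \frac{\log T}{\log\log T}\quad (m\ge4).
$$

For $m=3$ the order lies between $\log T/(\log\log T)^2$ and $\log T/\log\log T$.

This settles a question of Frongillo, Luo, Mehta, and Schneider [2], who asked whether one forecaster can attain the optimal regret rate for every proper loss. Up to the factors above, it can. Up to constant factors, it cannot, even if the constant may depend on the loss.

We give two applications. First, a divergence inequality of the form in [1] holds exactly when the minimax regret is $O(\log T)$. Second, we determine the minimax risk of distribution estimation under every proper loss up to a factor $O(m)$, and attain it with a single estimator.

Section II reviews earlier work and Section III sets up the problem. Section IV treats binary alphabets and Section V larger ones. Section VI presents the applications and Section VII concludes. The longer proofs are in the appendices.

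## II. Related Work

The log-loss has long been the reference loss in universal prediction [3]. Savage [4] described proper losses through their concave entropy functions, and Schervish [5] represented the binary ones as mixtures of threshold losses. Domination of a divergence by KL divergence is a form of Vovk's mixability condition [6], [7].

Prediction of individual sequences under an unknown proper loss is now studied as U-calibration. Kleinberg, Paes Leme, Schneider, and Teng [8] obtained regret $O(m\sqrt T)$ for all bounded proper losses. Luo, Senapati, and Sharan [9] improved this to $O(\sqrt{mT})$, which is optimal for the hardest such loss. Frongillo et al. [2] combined nearly $\sqrt T$ regret for bounded losses with logarithmic regret for smooth ones, and Dewasurendra [10] made both guarantees optimal by sampling from a Dirichlet distribution. Fichtl, Guzmán, and Mehta [11] treat further families with logarithmic regret. These results match the worst case over particular classes of losses. Our benchmark is the minimax regret of each individual loss, whatever its rate.

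With side information, the analogous problem is omniprediction [12]. Liu, Luo, and Ratliff [13] show that in its online form, linear regret is unavoidable for the class of all bounded proper losses, even against two experts. We use the benchmark of [2], [8]–[10], the best constant forecast.

Several of our tools have precedents. Lewi, Kaplan, and Mansour [14] analyzed sampling from a Beta posterior for weighted 0-1 losses. Identity (11) and its telescoping use are due to Dewasurendra [10], for bounded losses. Bounding regret from below with random sequences is standard [15], and a loss chosen after the outcomes appears in the lower bounds of [13]. Lemma 12 is an application of Vovk's aggregating algorithm [6]. The intervals in Definition 2 have the step sizes of the Ditzian–Totik modulus of smoothness [16], and halving counts is an old device in adaptive coding [17].

## III. Notation, Terminology and Definitions

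Let $\mathcal P$ be the simplex of distributions on $\{1,\dots,m\}$, $m\ge2$, with vertices $e_y$. We write $|x|=\sum_yx_y$ and $\mathbf 1=(1,\dots,1)$. Logarithms are natural unless marked otherwise. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide absolute constants.

A loss is a measurable function $l(y,q)\in\mathbb R\cup\{+\infty\}$ of an outcome $y$ and a forecast $q\in\mathcal P$. Its expectation is $L(p,q)=\sum_yp_y\,l(y,q)$, with $0\cdot\infty=0$.

**Definition 1.** A loss is *admissible* if it is proper, meaning that $L(p,p)\le L(p,q)$ for all $p,q$, and its generalized entropy $G(p)=L(p,p)$ is finite and continuous.

All bounded proper losses are admissible, as are the log-loss and the boosting loss. The function $G$ is concave, and its Bregman divergence is $D_{-G}(p\|q)=L(p,q)-G(p)$. On nonnegative vectors we set

$$
H(x)=|x|\,G(x/|x|)=\min_q\sum_yx_y\,l(y,q),\qquad H(0)=0 .
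$$

This function is concave, homogeneous, and superadditive.

A *forecaster* $A$ draws its forecast $Q_t$ from a law that depends on $y_1,\dots,y_{t-1}$. With $N_T=\sum_{t\le T}e_{y_t}$, its worst-case regret and the minimax regret are

$$
R_T(A,l)=\max_{y_1,\dots,y_T}\Big\{\sum_{t=1}^T\mathbb E\,l(y_t,Q_t)-H(N_T)\Big\},\qquad V_T(l)=\inf_AR_T(A,l).
$$

The *price of universality* $\rho_m(T)$ is the infimum of all $\rho$ for which some forecaster, possibly depending on $T$, satisfies $R_T(A,l)\le\rho\,V_T(l)$ for every admissible $l$.

We measure the curvature of $G$ along segments. For $\pi,\pi'\in\mathcal P$, let $g(\theta)=G((1-\theta)\pi+\theta\pi')$, and let $\mu=-g''$, a nonnegative measure on $(0,1)$. Then

$$
g(\theta)=(1-\theta)g(0)+\theta g(1)+\int\min\{\theta(1-\tau),\tau(1-\theta)\}\,\mu(d\tau).\tag{1}
$$

The binary log-loss has curvature $1/(\tau(1-\tau))$, so the finite measure $\nu(d\tau)=\tau(1-\tau)\mu(d\tau)$ is the curvature relative to the log-loss.

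**Definition 2.** For real $n\ge1$, an interval $I=[a,b]\subseteq[0,1]$ with $a<b$ is *$n$-resolvable* if $n(b-a)^2\ge b(1-a)$. The *curvature of $l$ at resolution $n$* is

$$
C_n=\sup\ \nu(I)/|I|,
$$

where $|I|=b-a$ and the supremum is over all segments and all $n$-resolvable $I$.

Informally, $n$ coin tosses can distinguish the endpoints of such an interval. The condition can be written $n(1-\frac ab)(1-\frac{1-b}{1-a})\ge1$, so it is preserved when $I$ is enlarged. It implies $|I|\ge1/n$, and it holds for $[0,1/n]$ and $[1-1/n,1]$. The quantity $C_n$ is nondecreasing in $n$. It is finite by (1) with $\theta=1/2$.

Let $G_{\log}$ be the Shannon entropy. We call $G$ *$C$-dominated* if $CG_{\log}-G$ is concave. Equivalently,

$$
D_{-G}(p\|q)\le C\,D_{\rm KL}(p\|q)\quad\text{for all $p$ and all interior $q$},\tag{2}
$$

which is the inequality studied in [1]. Along any segment, $-G_{\log}''\le1/\tau+1/(1-\tau)$. Hence (2) implies $C_n\le C$ for all $n$.

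Finally, *Laplace sampling* is the forecaster that draws $Q_t\sim{\rm Dir}(\mathbf 1+N_{t-1})$. This is the posterior under the uniform prior. Its density is proportional to the exponential of minus the accumulated log-loss.

## IV. The Price of Universality for Binary Alphabets

We start with a lower bound for every loss on every alphabet, proved in Appendix A.

**Theorem 1.** *For every admissible loss, every $T\ge1$, and every real $n\ge1$,*

$$
V_T(l)\gtrsim C_n\log(1+T/n).
$$

For binary outcomes, Laplace sampling nearly meets this bound. The proof is in Appendix C.

**Theorem 2.** *Let $m=2$ and $T\ge16$. For every admissible loss, Laplace sampling satisfies*

$$
R_T\lesssim\sum_{t=1}^T\frac{C_{t+2}}t\lesssim V_T(l)\log\log T .
$$

No forecaster can remove the last factor, as we prove in Appendix D.

**Theorem 3.** *For all large $T$, $\rho_2(T)\asymp\log\log T$. Moreover, for any sequence of forecasters $(A_T)$ there is a single bounded proper loss $l$ with*

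$$
\limsup_{T\to\infty}\frac{R_T(A_T,l)}{V_T(l)\log\log T}>0 .
$$

The losses in this proof have curvature in many small intervals of different widths. The location of each interval depends on earlier random fluctuations of the data. A forecaster who knows the loss needs to compare only a short list of locations. One who does not pays separately for each interval.

For the usual growth rates, the extra factor disappears.

**Corollary 4.** *Let $m=2$ and $V_T(l)=O(T^a\log^bT)$, where either $a>0$, or $a=0$ and $b\ge1$. Then Laplace sampling has regret $O(T^a\log^bT)$.*

*Proof.* Theorem 1 gives $C_n\lesssim V_n$ and $C_n\lesssim V_{n^2}/\log n$. Substitute the first bound into Theorem 2 if $a>0$, and the second if $a=0$. ∎

Table I lists some orders of growth given by Theorems 1 and 2. Laplace sampling attains all of them.

**Table I. Examples of binary losses**

| Loss | $G(p)$ | Order of $C_n$ | Order of $V_T$ |
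|---|---|---|---|
| Quadratic | $p(1-p)$ | $1$ | $\log T$ |
| Logarithmic | $G_{\log}(p)$ | $1$ | $\log T$ |
| 0-1 | $\min\{p,1-p\}$ | $\sqrt n$ | $\sqrt T$ |
| Boosting | $4\sqrt{p(1-p)}$ | $\sqrt n$ | $\sqrt T$ |
| Interior singularity, $0<a<\frac12$ | $-\lvert p-\frac12\rvert^{2-2a}$ | $n^a$ | $T^a$ |
| Boundary singularity, $0<a<1$ | $p^{1-a}$ | $n^a$ | $T^a$ |

## V. Extension to Arbitrary Finite Alphabets

On larger alphabets, the counts of two rare symbols can double many times while the total count barely changes. Each doubling can cost the forecaster anew. Forgetting reduces this cost by keeping the posterior at a coarser resolution.

*Laplace sampling with forgetting* starts from $Z_0=0$ and draws $Q_t\sim{\rm Dir}(\mathbf 1+Z_{t-1})$. It then sets $Z_t=Z_{t-1}+e_{y_t}$, and replaces $Z_t$ by $Z_t/2$ if

$$
|Z_t|>\zeta(t):=t/\sqrt{1+\log t}.
$$

The next two theorems are proved in Appendices C and D, respectively.

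**Theorem 5.** *Let $T\ge\max\{m^2,16\}$. For every admissible loss, Laplace sampling satisfies*

$$
R_T\lesssim m\,C_{T+m}\log T,\tag{3}
$$

*and Laplace sampling with forgetting satisfies*

$$
R_T\lesssim m\,\frac{\log T}{\log\log T}\,V_T(l).\tag{4}
$$

**Theorem 6.** *For all large $T$,*

$$
\rho_3(T)\gtrsim\frac{\log T}{(\log\log T)^2},\qquad\qquad\rho_m(T)\gtrsim\frac{\log T}{\log\log T}\quad(m\ge4).
$$

*Both bounds hold even if only bounded proper losses satisfying (2) for some $C$ are considered.*

Thus (4) has the optimal order for every fixed $m\ge4$. The step from two symbols to three increases the price exponentially.

## VI. Example Applications

### A. The losses with logarithmic regret

In [1], inequality (2) is a sufficient condition for the log-loss to control another loss. It is also necessary for that loss to have logarithmic regret.

**Corollary 7.** *For an admissible loss, the following are equivalent:*

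1. *$\liminf_TV_T(l)/\log T<\infty$;*
2. *$\sup_nC_n<\infty$;*
3. *inequality (2) holds for some finite $C$;*
4. *Laplace sampling has regret $O(\log T)$.*

*Proof.* Theorem 1 gives 1⇒2. Bound (3) gives 3⇒4, and 4⇒1 is immediate.

For 2⇒3, let $C=\sup_nC_n$. Every interval is $n$-resolvable for large $n$, so on every segment $\nu$ has density at most $C$. Segments from a face to the opposite vertex $e_y$ then give $-\partial_y^2H\le C/x_y$ on the open orthant, in the sense of distributions. The matrix of measures $-\nabla^2H$ is positive semidefinite, so it is at most $m$ times its diagonal part. Therefore $H+mC\sum_yx_y\log x_y$ is convex, and $G$ is $mC$-dominated. ∎

### B. Universal distribution estimation

Suppose $Y_1,\dots,Y_n$ are independent with unknown law $p$. The minimax risk is

$$
\mathcal M_n(l)=\inf_Q\sup_p\mathbb E\,D_{-G}(p\|Q),
$$

where $Q$ ranges over randomized estimators. It has been computed for a number of specific divergences; see, e.g., [18]. The following result, proved in Appendix E, covers all admissible losses with one estimator.

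**Theorem 8.** *Let $n\ge\max\{m,3\}$ and $Q\sim{\rm Dir}(\mathbf 1+N_n)$. For every admissible loss,*

$$
\frac{C_{3n}}n\ \lesssim\ \mathcal M_n(l)\ \le\ \sup_p\mathbb E\,D_{-G}(p\|Q)\ \lesssim\ \frac{m\,C_{3n}}n .
$$

## VII. Discussion and Conclusions

Sampling from the log-loss posterior gives nearly optimal guarantees for every admissible loss, including those whose divergence is not dominated by KL divergence. On a fixed alphabet, not knowing the loss costs a constant factor in estimation. In sequential prediction it costs a factor $\log\log T$ for binary outcomes and, with forgetting, a factor $\log T/\log\log T$ for four or more outcomes. Both sequential factors are unavoidable.

Two questions remain open. Our bounds for $m=3$ differ by a factor $\log\log T$, and we have not determined the optimal dependence on $m$.

## Appendix A. Proof of Theorem 1

Fix a segment and a prior for $\theta\in[0,1]$. Given $\theta$, draw independent Bernoulli($\theta$) bits $B_t$. Draw $Y_t$ from $\pi'$ if $B_t=1$ and from $\pi$ otherwise. Put $\theta_t=\mathbb E[\theta\mid B^t]$, where $B^t=(B_1,\dots,B_t)$.

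By properness, any forecaster has expected loss at least $\mathbb Eg(\theta_t)$ in round $t+1$. By Jensen's inequality, $\mathbb EH(N_T)\le T\,\mathbb Eg(\theta)$. The nonnegative, nonincreasing sequence $b_t=\mathbb Eg(\theta_t)-\mathbb Eg(\theta)$ therefore satisfies

$$
V_T\ge\sum_{t=0}^{T-1}b_t,\qquad\mathcal M_t\ge b_t.\tag{5}
$$

By (1), $b_t=\int r_t\,d\mu$, where

$$
r_t(\tau)=\mathbb E(\theta-\tau)_+-\mathbb E(\theta_t-\tau)_+=\mathbb E\min\big\{\mathbb E[(\theta-\tau)_+\mid B^t],\ \mathbb E[(\tau-\theta)_+\mid B^t]\big\}.
$$

For $a\ge8$, let $\mathcal E_a=\{\tau:\tau(1-\tau)<1/a\}$. This set lies in $[0,2/a]\cup[1-2/a,1]$.

*Away from the endpoints.* Let $I$ be $n$-resolvable, and take the uniform prior on the points of $[0,1]$ within distance $|I|$ of $I$. Let $t\ge\max\{n,8\}$ and $\tau\in I\setminus\mathcal E_t$. Then $h=\sqrt{\tau(1-\tau)/t}$ is at most both $|I|$ and $\tau(1-\tau)$.

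For $|x|\le h/2$, the KL divergence of the law of $B^t$ under $\tau+x$ from its law under $\tau$ is at most $tx^2/(\tau(1-\tau))\le1/4$. By Pinsker's inequality and the triangle inequality, the laws under $\tau+x$ and $\tau-x$ are within total variation $3/4$. Pairing these two parameters gives

$$
r_t(\tau)\ge\frac1{3|I|}\int_0^{h/2}\frac x4\,dx=\frac{\tau(1-\tau)}{96\,t|I|},\qquad\text{so}\qquad b_t\ge\frac{\nu(I\setminus\mathcal E_t)}{96\,t|I|}.\tag{6}
$$

*Near the endpoints.* For $t\ge8$, take instead the uniform prior on $\{0,4/t\}$. For $\tau\le2/t$, the event that all bits are zero gives

$$
r_t(\tau)\ge\tfrac12\min\{\tau,(4/t-\tau)(1-4/t)^t\}\ge2^{-9}\tau .
$$

Thus $b_t\ge2^{-9}\nu([0,2/t])$ for this prior, and the other endpoint is symmetric. Combine this with (5), with (6) for $n=t$, and with $|I|\ge1/t$. For integers $t\ge8$ we obtain

$$
C_t\lesssim V_t,\qquad C_t\lesssim t\,\mathcal M_t.\tag{7}
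$$

*The logarithmic factor.* Suppose $n\le T/64$, and set $a=\sqrt{nT}$. Summing (6) over $a\le t<T$ gives $\nu(I\setminus\mathcal E_a)/|I|\lesssim V_T/\log(T/n)$. The two intervals that cover $\mathcal E_a$ are $T$-resolvable, so by (7),

$$
\frac{\nu(\mathcal E_a)}{|I|}\le\frac{4nC_T}a\lesssim V_T\sqrt{n/T}\lesssim\frac{V_T}{\log(T/n)} .
$$

This proves the theorem for $n\le T/64$.

For larger $n$, let $k=\lceil64n/T\rceil$. Restarting a forecaster every $T$ rounds shows that $V_{kT}\le kV_T$, because $H$ is superadditive. Hence $V_T\gtrsim C_n/k\gtrsim C_n\log(1+T/n)$. ∎

## Appendix B. Properties of Dirichlet Sampling

Let $f_{a,b}$ and $F_{a,b}$ be the density and distribution function of Beta$(a,b)$. We use the standard identities

$$
F_{a,b}-F_{a+1,b}=\frac{\tau(1-\tau)f_{a,b}}a,\qquad F_{a,b+1}-F_{a,b}=\frac{\tau(1-\tau)f_{a,b}}b.\tag{8}
$$

**Lemma 9.** *For every segment and all real $a,b\ge1$,*

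$$
\int f_{a,b}\,d\nu\le6\,C_{a+b}.\tag{9}
$$

*Proof.* Put $n=a+b$, $p=a/n$, and $h=\sqrt{p(1-p)/n}$. Since $h\le\min\{p,1-p\}$, the interval $[p-h,p+h]$ is $n$-resolvable. So is $I=[p-2h,p+2h]\cap[0,1]$, which contains a mode of $f_{a,b}$, because a mode lies within $1/n\le2h$ of $p$.

Each nonempty level set $\{f_{a,b}\ge x\}$ therefore forms an $n$-resolvable interval when joined with $I$. Integrating over $x$ gives $\int f_{a,b}\,d\nu\le C_n(1+4h\max f_{a,b})$. A log-concave density on the line is at most the reciprocal of its standard deviation [19, Lemma 5.5]. Here the variance is $nh^2/(n+1)\ge2h^2/3$, and (9) follows. ∎

For $\alpha\in[1,\infty)^m$ and $Q\sim{\rm Dir}(\alpha)$, define $\bar l_y(\alpha)=\mathbb E\,l(y,Q)$ and $\bar H(\alpha)=|\alpha|\,\mathbb EG(Q)$.

**Lemma 10.** *These quantities are finite, and*

$$
0\le\Delta_y(\alpha):=\bar l_y(\alpha)-\bar l_y(\alpha+e_y)\le6C_{|\alpha|}/\alpha_y,\tag{10}
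$$

$$
\bar l_y(\alpha+e_y)=\bar H(\alpha+e_y)-\bar H(\alpha),\tag{11}
$$

$$
\bar H(\alpha)\le H(\alpha)\le\langle\alpha,\bar l(\alpha)\rangle\le\bar H(\alpha)+6mC_{|\alpha|}.\tag{12}
$$

*Proof.* Let $X$ have independent Gamma$(\alpha_i,1)$ coordinates, so that $\bar H(\alpha)=\mathbb EH(X)$. Let $E$ be an independent standard exponential variable. Then $X+Ee_y$ has parameter $\alpha+e_y$. By properness, the concave function $\psi(s)=H(X+se_y)$ has derivative $l(y,(X+se_y)/(|X|+s))$ almost everywhere, and this is at least $G(e_y)$. Fubini's theorem gives $\mathbb E[\psi(E)-\psi(0)]=\mathbb E\psi'(E)$, which is (11).

Next let $a=\alpha_y$ and $b=|\alpha|-a$. Write $Q=(1-\theta)\pi+\theta e_y$, where $\theta\sim{\rm Beta}(a,b)$ is independent of $\pi$, and the law of $\pi$ does not depend on $a$. On the segment from $\pi$ to $e_y$, properness and (1) give

$$
l(y,Q)=g(\theta)+(1-\theta)g'(\theta)=G(e_y)+\int_{(\theta,1)}(1-\tau)\,\mu(d\tau)
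$$

for almost every $\theta$. Thus $\bar l_y(\alpha)=G(e_y)+\mathbb E_\pi\int(1-\tau)F_{a,b}\,d\mu$. By (8),

$$
\Delta_y(\alpha)=\frac1a\,\mathbb E_\pi\int(1-\tau)f_{a,b}\,d\nu.\tag{13}
$$

Lemma 9 now gives (10), and finiteness follows from (11).

The first inequality in (12) is Jensen's, and the second is properness. For the third, weighting ${\rm Dir}(\alpha)$ by $Q_y$ produces ${\rm Dir}(\alpha+e_y)$. Hence $\bar H(\alpha)=\sum_y\alpha_y\bar l_y(\alpha+e_y)$, and (10) applies. ∎

The cost of the prior counts is $P(Z)=H(Z+\mathbf 1)-H(Z)-H(\mathbf 1)$.

**Lemma 11.** *For $Z\ge0$ with $z=|Z|$,*

$$
P(Z)\le m\Big(C_1+\int_1^{1+z/m}C_s\,\frac{ds}s\Big),\qquad P(2Z)-P(Z)\le m\,C_{1+z/m}.
$$

*Proof.* We may assume $z>0$. On the segment from $Z/z$ to $\mathbf 1/m$, formula (1) gives

$$
P(Z)=\int\min\{m(1-\tau),z\tau\}\,\mu(d\tau).
$$

The integrand is at most $m\min\{1/\tau,1+z/m\}\,\tau(1-\tau)$. Integrating over level sets and using $\nu([0,1/s])\le C_s/s$ proves the first claim.

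The integrand for $P(2Z)-P(Z)$ is at most the integrand for $P(Z)$, and it vanishes for $\tau\ge m/(m+z)$. The difference is therefore at most $(m+z)\,\nu([0,m/(m+z)])$, which proves the second claim. ∎

## Appendix C. Proofs of Theorems 2 and 5

We first note that for $T\ge\max\{m^2,16\}$,

$$
S_T:=\sum_{i=0}^{\lceil\log_2T\rceil}C_{2^i+m}\lesssim V_T\log\log T.\tag{14}
$$

Indeed, by Theorem 1, each of the $O(\log m)$ terms with $2^i\le m$ is $O(V_T/\log m)$. Every other term is $O(V_T/(1+\lceil\log_2T\rceil-i))$.

Fix an outcome sequence. Let $\mathcal H$ be the set of rounds that end with a halving; without forgetting, $\mathcal H$ is empty and $Z_t=N_t$. Put $\alpha_t=\mathbf 1+Z_{t-1}$ and

$$
U(Z)=\bar H(Z+\mathbf 1)-H(Z)-H(\mathbf 1).
$$

By (12), $P(Z)-6mC_{m+|Z|}\le U(Z)\le P(Z)$.

By (10) and (11), the expected loss in round $t$ is $\Delta_{y_t}(\alpha_t)$ plus the increment of $H+U$ from $Z_{t-1}$ to $Z_{t-1}+e_{y_t}$. By homogeneity, the increments of $H$ sum to

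$$
H(Z_T)+\sum_{t\in\mathcal H}H(Z_t).
$$

This is at most $H(N_T)$, since $Z_T+\sum_{t\in\mathcal H}Z_t=N_T$. The increments of $U$ sum to $U(Z_T)-U(0)+\sum_{t\in\mathcal H}[U(2Z_t)-U(Z_t)]$. By Lemma 11, the regret is therefore at most

$$
\sum_{t=1}^T\Delta_{y_t}(\alpha_t)+P(Z_T)+6mC_m+7m\sum_{t\in\mathcal H}C_{t+m}.\tag{15}
$$

*Proof of Theorem 2.* Use the segment from $e_2$ to $e_1$, and write $\alpha_t=(a,b)$, so that $a+b=t+1$. By (13),

$$
\Delta_1=\frac1a\int(1-\tau)f_{a,b}\,d\nu,\qquad\Delta_2=\frac1b\int\tau f_{a,b}\,d\nu .
$$

Also $\tau f_{a,b}/a=f_{a+1,b}/(t+1)$ and $(1-\tau)f_{a,b}/b=f_{a,b+1}/(t+1)$. With (8), this gives for either outcome

$$
\Delta_{y_t}(\alpha_t)=\frac1{t+1}\int f_{\alpha_{t+1}}\,d\nu+\int(1-2\tau)(F_{\alpha_t}-F_{\alpha_{t+1}})\,d\mu .
$$

The first term is at most $6C_{t+2}/(t+1)$. The second terms telescope to $\int(1-2\tau)(\tau-F_{\alpha_{T+1}})\,d\mu$. Because $0\le F_{\alpha_{T+1}}\le1$, this integrand is at most $\tau(1-\tau)$, so the integral is at most $C_1$. Now (15) and Lemma 11 give the first inequality of the theorem, and (14) gives the second. ∎

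*Proof of Theorem 5.* When $y$ occurs, $\log_2\alpha_y$ increases by at least $1/\alpha_y$. A halving decreases it by at most $1$, and it always lies in $[0,\log_2(T+1)]$. For every $t_0$, therefore,

$$
\sum_{t=t_0}^T\frac1{\alpha_{t,y_t}}\le m\big(\log_2(T+1)+\#\{t\in\mathcal H:t\ge t_0\}\big).\tag{16}
$$

Without forgetting, (3) follows from (10), (15), (16), and Lemma 11.

With forgetting, $|Z_t|\le\zeta(t)$ by induction, since $\zeta$ is increasing and at least $1$. The sequence $c_t=C_{m+\zeta(t)}$, with $c_0=0$, is nondecreasing. Multiply (16) by $c_{t_0}-c_{t_0-1}$, sum over $t_0$, and use (10). This gives

$$
\sum_t\Delta_{y_t}(\alpha_t)\le6m\Big(c_T\log_2(T+1)+\sum_{t\in\mathcal H}C_{t+m}\Big).
$$

Since $m\le\sqrt T\le\zeta(T)$, Theorem 1 gives $c_T\lesssim V_T/\log\log T$.

A halving at a time in $(2^{i-1},2^i]$ discards mass at least $2^{i-2}/\sqrt{1+\log T}$, and the total mass available by then is at most $2^i$. There are thus $O(\sqrt{\log T})$ such halvings, and

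$$
\sum_{t\in\mathcal H}C_{t+m}\lesssim S_T\sqrt{\log T}.
$$

Also $P(Z_T)+mC_m\lesssim mS_T$. By (14) and (15), the regret is at most a constant times

$$
mV_T\Big(\frac{\log T}{\log\log T}+\sqrt{\log T}\,\log\log T\Big),
$$

which proves (4). ∎

## Appendix D. Proofs of Theorems 3 and 6

We construct a random sequence and a loss that depends on it. Every forecaster has large expected regret on this pair, although each realization of the loss has small minimax regret.

### A. An aggregation lemma

We work with gains and with $\phi=-G$. An affine function on $\mathcal P$ is identified with the vector of its values at the vertices.

Let $\phi$ be convex and Lipschitz, and let $\Gamma(\phi)$ be the set of its affine minorants. A bounded measurable choice of minorants $a(q)$ that touch $\phi$ at $q$ defines a bounded proper loss $l(y,q)=-a_y(q)$. By the minimax theorem, each element of $\Gamma(\phi)$ is dominated coordinatewise, up to an arbitrarily small error, by a mixture of the vectors $a(q)$. So $V_T(l)$ is the minimax value of

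$$
T\phi(N_T/T)-\sum_ta_{t,y_t}
$$

over strategies that choose $a_t\in\Gamma(\phi)$. We denote it by $V_T(\phi)$. It is subadditive, positively homogeneous, and unchanged when an affine function is added to $\phi$.

**Lemma 12.** *Let $-\phi$ be $C$-dominated. Let $\phi^\beta\le\phi$, for $\beta$ in a finite set $\mathcal B$, be convex Lipschitz functions with $\phi\le\max_\beta\phi^\beta+1/T$. Then*

$$
V_T(\phi)\le\max_\beta V_T(\phi^\beta)+C\log\#\mathcal B+1 .
$$

*Proof.* Let $a\in\Gamma(\phi)$ and let $q$ be interior. By (2), $\langle a-a(q),p\rangle\le CD_{\rm KL}(p\|q)$ for all $p$. By the Gibbs variational formula, this is equivalent to

$$
\sum_yq_y\,e^{(a_y-a_y(q))/C}\le1 .
$$

Conversely, if this holds for all interior $q$, then Jensen's inequality gives $a\in\Gamma(\phi)$. Hence $\Gamma(\phi)$ is closed under mixtures of the form $a_y=C\log\sum_\beta\omega_\beta e^{a^\beta_y/C}$, where $\omega$ is a probability vector.

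Run a nearly optimal strategy for each $\phi^\beta$. Mix their choices in this way, with $\omega_\beta$ proportional to the exponential of the accumulated gain divided by $C$. The gains of the mixture telescope to at least the best total gain minus $C\log\#\mathcal B$. ∎

### B. The construction

Let $m\in\{2,3,4\}$, $\theta\in[1/3,2/3]$, $\gamma=10^{-3}$, and $\kappa=\lceil\log^2T\rceil$. Put $\Lambda=1,\ 1+\kappa,\ 2$ for $m=2,3,4$, respectively. Let $M=M_0\Lambda$, where $M_0\ge4$ is an absolute integer constant chosen in Lemma 13. Throughout, $T$ is large.

The rounds are divided into stages $1,\dots,n$ of lengths $s_j$, followed by a stage $n+1$ containing the remaining rounds. Write $u(x)=x_1+x_2$. In stage $j$, symbols $1$ and $2$ will have total probability $u_j$.

- For $m=2$, let $J=\lfloor\log T/(2\log M)\rfloor$, and let $r_1>\dots>r_n$ be the integers in $[\sqrt J,J/2]$. Set
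$$
s_j=M^{2(J-r_j)},\qquad u_j=1,\qquad\lambda_j=1/r_j,\qquad W_j(u)=u.
$$
- For $m=3,4$, let $n=\lfloor\log T/(16\log M)\rfloor$. Set
$$
s_j=\lfloor T/n\rfloor,\qquad u_j=\tfrac12M^{-2(n+1-j)},\qquad\lambda_j=1,\qquad W_j(u)=u+\frac{\kappa u^2}{u+\kappa u_j}.
$$

For $j\le n$, let $\delta_j=(s_ju_j)^{-1/2}$. These numbers decrease by the factor $M$ from one stage to the next. Define the linear functions

$$
d_j(x)=\delta_j\Lambda\,u(x)\quad(m=2,3),\qquad d_j(x)=\delta_j\big(u(x)+x_4/u_j\big)\quad(m=4),
$$

and the widths $w_j(p)=\gamma\delta_jW_j(u(p))$. Direct calculation gives

$$
0\le W_j'\le1+\kappa,\qquad0\le W_j''\le2\kappa/u,\qquad W_j(u)\le2u\ \text{ for }u\le u_j.\tag{17}
$$

For $m=3,4$ we have $u_1\ge T^{-1/8}/2$ and $\delta_1\le T^{-3/8}$. In all cases, the coefficients of $d_1$ are $O(T^{-1/4})$, and $0\le d_{j+1}\le d_j/M$ on $\mathcal P$.

Given signs $\sigma_1,\dots,\sigma_{j-1}$, put

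$$
v_j(x)=x_1-\theta u(x)-\sum_{i<j}\sigma_id_i(x).
$$

Then $|v_j(e_y)|\in[1/4,1]$ for $y=1,2$. When the other symbols are present, $v_j(e_3)=0$ and $|v_j(e_4)|\le1$.

Let $p^j$ be the distribution with $u(p^j)=u_j$, $v_j(p^j)=0$, and, if $m=4$, $p^j_4=u_j^2$. These conditions give $p^j_1=(\theta+o(1))u_j$, so it is well defined. The outcomes of stage $j$ are drawn independently from $p^j$. If $X_j$ is their count vector, $\sigma_j$ is the sign of $v_j(X_j)$, with ties counted as positive.

For $w\ge0$, define the Huber function

$$
h(v,w)=\max_{|b|\le1}\Big\{bv+\frac{(1-b^2)w}2\Big\}.
$$

It satisfies $|v|\le h\le|v|+w/2$, and it equals $|v|$ when $|v|\ge w$. The loss is defined by the convex Lipschitz function

$$
\phi=\sum_{j=1}^n\lambda_j\phi_j,\qquad\phi_j(p)=\delta_j\,h(v_j(p),w_j(p)).
$$

As the touching minorant of $\phi_j$ at $q$ we take

$$
a^j(q)=\delta_j\big[bv_j+(1-b^2)\hat w/2\big],
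$$

where $b$ is a maximizer at $q$ and $\hat w$ is the tangent to $w_j$ at $q$. By (17), the entries of $\hat w$ are at most $\delta_j(1+\kappa)$ in absolute value.

We will use three consequences of the definitions:

$$
\tfrac12d_j\le\sigma_j(v_j-v_i)\le2d_j\quad\text{on }\mathcal P,\text{ for }i>j,\tag{18}
$$

$$
w_j(p^i)\le\gamma\,d_j(p^i)\ \text{ for all }i,\qquad\qquad s_jd_j(p^j)=\Lambda/\delta_j.\tag{19}
$$

### C. Every forecaster has large regret

**Lemma 13.** *If $M_0$ is large enough, every forecaster has expected regret $\gtrsim\sum_j\lambda_j$ on this random pair of sequence and loss.*

*Proof.* Let $\bar a^{j,t}$ be the average of $a^j(Q_t)$ over the forecaster's randomization, and let $c^{j,t}=\delta_j\sigma_jv_j-\bar a^{j,t}$. Since $\phi_j\ge\delta_j\sigma_jv_j$, the regret is at least $\sum_j\lambda_j\sum_tc^{j,t}_{Y_t}$. Also $\langle\bar a^{j,t},p\rangle\le\phi_j(p)$ for all $p$. Fix $j$ and consider the contribution of stage $i$ to the inner sum.

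*Later stages, $i>j$.* Here $c^{j,t}$ is determined by the past. By (18) and (19), $\sigma_jv_j(p^i)\ge w_j(p^i)$, so $\phi_j(p^i)=\delta_j\sigma_jv_j(p^i)$. The expected contribution is nonnegative.

*The stage $i=j$.* Condition on the earlier stages, which determine $\phi_j$. By (17), the forecaster's expected gain is at most $s_j\phi_j(p^j)\le\gamma$.

The variable $S=\delta_jv_j(X_j)$ is a sum of independent centered terms bounded by $1$, and $1/16\le\mathbb ES^2\le2$. Hence $\mathbb ES^4\le14$, and Hölder's inequality gives

$$
\mathbb E|S|\ge(\mathbb ES^2)^{3/2}(\mathbb ES^4)^{-1/2}\ge1/240 .
$$

Since $\sigma_jS=|S|$, the expected contribution is at least $1/240-\gamma$.

*Earlier stages, $i<j$.* By (18), $|v_j(p^i)|\le2d_i(p^i)$. With (19), summing over the rounds of stage $i$ gives

$$
\sum_t\langle c^{j,t},p^i\rangle\ge-s_i\delta_j\big(2|v_j(p^i)|+w_j(p^i)/2\big)\ge-5\Lambda M^{i-j}.
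$$

It remains to bound $\Xi=\sum_t(c^{j,t}_{Y_t}-\langle c^{j,t},p^i\rangle)$, whose coefficients depend on signs not yet determined. Condition on the first $i-1$ stages. For a fixed sign vector $\varsigma$, let $\Xi^\varsigma$ be the same sum with $\sigma$ replaced by $\varsigma$ in $c^{j,t}$. This is a sum of martingale differences, so

$$
\mathbb E(\Xi^\varsigma)^2\lesssim s_i\delta_j^2(u_i+\delta_j^2\kappa^2)\lesssim s_i\delta_j^2u_i=M^{2(i-j)} .
$$

Given the outcomes through stage $i$, the law of the later signs depends only on $\sigma_1,\dots,\sigma_i$. Averaging over this law, separately for the two values of $\sigma_i$, gives

$$
\mathbb E|\Xi|\le2\max_\varsigma\mathbb E|\Xi^\varsigma|\lesssim M^{i-j}.
$$

Summing over all stages, $\mathbb E\sum_tc^{j,t}_{Y_t}\ge1/240-\gamma-O(1/M_0)$. This is a positive constant when $M_0$ is large. ∎

### D. Proof of Theorem 3

Let $m=2$, and fix any signs. Then $v_j(p)=p_1-\theta_j$ for a number $\theta_j$. As a function of $p_1$, $\phi_j$ has second derivative $1/\gamma$ on the zone $|p_1-\theta_j|<\gamma\delta_j$ and zero elsewhere. By (18), the zones are disjoint. Since $\lambda_j\le J^{-1/2}$, the function $-\phi$ is $O(J^{-1/2})$-dominated.

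For the single term $\lambda_j\phi_j$ we have

$$
C_t\lesssim\lambda_j\min\{1,\delta_j\sqrt t\}.
$$

The first bound follows from domination. For the second, $\mu$ has mass at most $2\lambda_j\delta_j$ on any segment, and a $t$-resolvable interval $I=[a,b]$ satisfies $\nu(I)\le b(1-a)\mu(I)\le\sqrt t\,|I|\,\mu(I)$. Theorem 2 now gives

$$
V_T(\lambda_j\phi_j)\lesssim\lambda_j\big(1+\log(T/s_j)\big)\lesssim1 .
$$

Let $\phi^j$ be obtained from $\phi$ by replacing each $\phi_i$, $i\ne j$, with the affine function that agrees with it on zone $j$. Then $\phi=\max_j\phi^j$ and $V_T(\phi^j)=V_T(\lambda_j\phi_j)$. Lemma 12 gives

$$
V_T(\phi)\lesssim1+J^{-1/2}\log n\lesssim1 .
$$

On the other hand, $\sum_j\lambda_j\asymp\log\log T$. By Lemma 13, every forecaster has regret at least of this order for some choice of signs and some sequence. With Theorem 2, this proves $\rho_2(T)\asymp\log\log T$.

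To obtain a single loss, choose disjoint open intervals $I_1,I_2,\dots\subset[1/3,2/3]$. We construct horizons $T_r$ and convex functions $\psi_r$, each with a bounded second derivative supported in $I_r$.

Given $\psi=\psi_1+\dots+\psi_{r-1}$, use the construction with $\theta$ at the midpoint of $I_r$. Choose the horizon $T_r\ge T_{r-1}^8$ so large that all zones and all $p^j_1$ lie in $I_r$, and that $V_{T_r}(\psi)\le T_r^{1/8}$. The last condition can be met because $V_T(\psi)=O(\log T)$.

Since $\psi$ is affine on $I_r$, a single forecast minimizes its conditional expected loss in every round. The expected regret of $A_{T_r}$ for $\psi$ is therefore nonnegative. By Lemma 13, some realization $\psi_r=T_r^{1/8}\phi$ satisfies

$$
R_{T_r}(A_{T_r},\psi+\psi_r)\gtrsim T_r^{1/8}\log\log T_r,\qquad V_{T_r}(\psi+\psi_r)\lesssim T_r^{1/8}.
$$

The loss associated with $\psi_r$ is uniformly $O(T_r^{-1/8})$. These losses therefore sum to a bounded proper loss, and the terms after the $r$th change any regret at horizon $T_r$ by $O(1)$. ∎

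### E. Proof of Theorem 6

Let $m\in\{3,4\}$, and fix any signs. We show that $V_T(\phi)\lesssim\log\log T$ by writing $\phi$, up to a small error, as a maximum of a few functions with little curvature.

For $|\beta|\le1$ and $z\ge0$, define the convex function

$$
\phi_j^{\beta,z}(p)=\delta_j\max_{|b|\le1}\Big\{bv_j(p)+\frac{(1-b^2)w_j(p)}2-\frac{(b-\beta)^2z}2\Big\}.
$$

It is at most $\phi_j$, with equality for $z=0$. In the interior of $\mathcal P$, the maximizer $b$ is $(v_j+\beta z)/(w_j+z)$, clipped to $[-1,1]$. Call $j$ *active* at $p$ if $|b|<1$.

Along a line with direction $\xi$, the first derivative of $\phi_j^{\beta,z}$ is locally Lipschitz. The second derivative vanishes almost everywhere on the inactive set. On the active set it equals

$$
\delta_j\Big[\frac{(v_j'-bw_j')^2}{w_j+z}+\frac{(1-b^2)w_j''}2\Big].
$$

Write $u=u(p)$ and $\|\xi\|^2=\sum_y\xi_y^2/p_y$, which is the second derivative of $-G_{\log}$ along the line.

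On the active set, $|v_j(p)|\le w_j+2z\le u+2z$. For $m=4$ this implies $|v_j(e_4)|\,p_4\le2u+2z$. In both cases, $\sum_yp_yv_j(e_y)^2\le3u+2z$. The Cauchy–Schwarz inequality and (17) then give

$$
(v_j')^2\le(3u+2z)\|\xi\|^2,\qquad(w_j')^2\le u\|\xi\|^2,\qquad w_j''\le2\kappa\delta_j\|\xi\|^2 .
$$

Since $\delta_j\le1/\kappa$, we conclude that

$$
(\phi_j^{\beta,z})''\lesssim\Big(\frac{\delta_ju}{w_j+z}+\frac1\kappa\Big)\|\xi\|^2,\qquad\text{where}\qquad\frac{\delta_ju}{w_j}\lesssim\min\Big\{1,\ \frac1\kappa+\frac{u_j}u\Big\}.\tag{20}
$$

*The function $-\phi$ is $O(1)$-dominated.* Take $z=0$. At most one index with $u_j\ge u$ is active. Indeed, if $j<i$ were two such indices, (17) and (18) would give

$$
d_j/2\le|v_j-v_i|<w_j+w_i\le4\gamma\delta_ju\le4\gamma d_j,
$$

which is false. By (20), the indices with $u_j<u$ contribute at most a constant times $(n/\kappa+\sum_{u_j<u}u_j/u)\|\xi\|^2\lesssim\|\xi\|^2$. Thus $\phi''\lesssim\|\xi\|^2$.

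*Minorants with small regret.* Let $z_j=\delta_j\kappa^2u_j$, and for $\beta\in[-1,1]^n$ let $\phi^\beta=\sum_j\phi_j^{\beta_j,z_j}$. If $u\ge\kappa u_j$, then $\delta_ju/w_j\lesssim1/\kappa$. Otherwise $\delta_ju/z_j\le1/\kappa$. By (20), $-\phi^\beta$ is $O(n/\kappa)$-dominated, so (3) gives

$$
V_T(\phi^\beta)\lesssim(n/\kappa)\log T\lesssim1 .
$$

*Few minorants suffice.* Consider the grid of multiples of $\kappa^{-2}$ in $[-1,1]$. Let $\beta_j(p)$ be the largest grid point $c$ with $v_j(p)\ge c\,w_j(p)$, or $-1$ if there is none. It is within $\kappa^{-2}$ of a maximizer in the definition of $\phi_j(p)$. Hence

$$
\phi(p)-\phi^{\beta(p)}(p)\le\sum_j\frac{\delta_jz_j}{2\kappa^4}=\frac n{2\kappa^2\lfloor T/n\rfloor}\le\frac1T .
$$

The vector $\beta(p)$ is determined by the signs of the $O(n\kappa^2)$ quadratic polynomials $(v_j-cw_j)(u+\kappa u_j)$. These are affine functions of at most $14$ monomials. An arrangement of $k$ hyperplanes in $\mathbb R^{14}$ has $O(k^{14})$ faces, so $\mathcal B=\{\beta(p):p\in\mathcal P\}$ satisfies $\log\#\mathcal B\lesssim\log\log T$. Lemma 12 now gives $V_T(\phi)\lesssim\log\log T$.

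By Lemma 13, $\rho_m(T)\gtrsim n/\log\log T$. Here $n\asymp\log T/\log\log T$ for $m=3$, and $n\asymp\log T$ for $m=4$.

For $m>4$, merge the symbols $4,\dots,m$ in both the outcome and the forecast, and apply the four-symbol loss. This preserves the minimax regret, and it preserves (2) by the data processing inequality. The lower bound carries over on sequences that use only the first four symbols. ∎

## Appendix E. Proof of Theorem 8

The lower bound follows from (7) with $t=3n$ and from $\mathcal M_{3n}\le\mathcal M_n$.

For the upper bound, put $C=C_{3n}$ and note that $n+m+1\le3n$. Let $Y=Y_{n+1}$ be a further sample, and let $N=N_n+e_Y$ and $\alpha=N+\mathbf 1$. Then

$$
\mathbb EL(p,Q)=\mathbb E\,\bar l_Y(\alpha)+\mathbb E\,\Delta_Y(\mathbf 1+N_n).
$$

A binomial count satisfies $p_y\,\mathbb E[1/(1+N_{n,y})]\le1/(n+1)$. By (10), the second term is therefore at most $6mC/(n+1)$.

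By exchangeability, the first term is $\mathbb E\langle N,\bar l(\alpha)\rangle/(n+1)$. Write $N=2\alpha-(\alpha+\mathbf 1)$. Using (12), properness, and Lemma 11, we get

$$
\begin{aligned}
\langle N,\bar l(\alpha)\rangle&\le2H(\alpha)+12mC-H(\alpha+\mathbf 1)\\
&=H(N)+2[P(N)-P(N/2)]+12mC\\
&\le H(N)+14mC .
\end{aligned}
$$

Finally, $\mathbb EH(N)\le(n+1)G(p)$. The risk is thus at most $20mC_{3n}/(n+1)$. ∎
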